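# Reconstruction from Universal Non-Invertible Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauging a finite symmetry produces a dual symmetry, whose defects are lower-dimensional TQFTs carrying the original symmetry. For an abelian 0-form symmetry, the fusion of the dual line defects recovers the group that was gauged. For non-abelian groups this fails, even if the fusion rules of the dual surface defects are also known. We show that it is restored one dimension higher: the fusion rules of the three-dimensional dual defects, with their TQFT-valued coefficients, determine every finite group. No associator, braiding or fiber functor is needed. For a finite 2-group they determine the 0-form group, the 1-form group, the action of the former on the latter, and the Postnikov class up to an element of order at most two. This last ambiguity is absent if the 1-form group has odd order, is cyclic, or is $\mathbb Z_2\times\mathbb Z_2$. As an application, we separate gauge theories with disconnected gauge groups whose dual lines and surfaces fuse in the same way.

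## 1 Introduction

When a finite abelian 0-form symmetry $G$ is gauged, the Wilson lines fuse according to the Pontryagin dual $\widehat G$. Their fusion rules therefore tell us what was gauged. For non-abelian $G$ they give only the character ring, which does not distinguish the dihedral group of order 8 from the quaternion group.

Bhardwaj, Schäfer-Nameki and Wu [1] showed that the dual symmetry is much larger than this (see also [2]). Let $\mathfrak T$ be a $d$-dimensional theory with a finite symmetry $\mathcal S$. Any $\mathcal S$-symmetric TQFT of dimension below $d$ can be stacked on $\mathfrak T$, and it becomes a topological defect after gauging. These defects form a universal $(d-1)$-category $\mathcal C^{\mathcal S}_{d-1}$. For groups and 2-groups, [1] worked out the surface defects and their fusion, and left the three-dimensional layer as a problem for the future.

Three-dimensional dual defects have since been described in [3, 4]. Their fusion coefficients are 3d TQFTs rather than integers [5]. Related fusion 3-categories are studied in [6], and surface fusion rules are now known for all group-theoretical fusion 2-categories [7].

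In this paper we ask how much of $\mathcal S$ the fusion rules retain. The closest positive results are Tannaka-type theorems. Huang and Zhang [8] recover a finite 2-group from its symmetric monoidal 2-category of 2-representations together with the forgetful functor (see also [9]). These theorems use the full categorical structure. For fusion rules alone, the results we know of are negative. The table of marks does not determine a group [10], even together with the character table [11]. Appendix B extends this to the twisted Burnside ring, which governs the surfaces of [1].

The situation changes at the next layer.

| Dual defects | Fusion rules | Do they determine $G$? |
|---|---|---|
| Lines | Character ring | No |
| Lines and surfaces | Character ring and twisted Burnside ring | No (appendix B) |
| 3d defects | Equation (2.2) | Yes (section 5) |

**The result.** Write a finite 2-group as $\mathbb G=(G,A,\rho,\omega)$. Here $G=\Gamma^{(0)}$ and $A=\Gamma^{(1)}$ are the 0-form and 1-form groups, $\rho$ is the action of $G$ on $A$, and $\omega\in H^3_\rho(G,A)$ is the Postnikov class. We say that $\mathbb G$ and $\mathbb G'$ have *the same 3d fusion rules* if some bijection between their 3d dual defects respects direct sums, fusion, and stacking with each decoupled 3d TQFT.

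**Theorem.** *Suppose that finite 2-groups $\mathbb G$ and $\mathbb G'$ have the same 3d fusion rules. Then there are isomorphisms $G'\cong G$ and $A'\cong A$, intertwining the actions, under which*
$$2(\omega'-\omega)=0 .$$
*If the Sylow 2-subgroup of $A$ is cyclic (possibly trivial) or $\mathbb Z_2\times\mathbb Z_2$, or if $|G|$ is odd, then $\mathbb G'\simeq\mathbb G$. In particular, finite groups with the same 3d fusion rules are isomorphic.*

Thus, for a 0-form symmetry in any dimension $d\ge4$, the fusion rules of one layer fix the whole category $\mathcal C^{G}_{d-1}$, including its associators and braidings.

**The method.** Section 2 describes the 3d defects, and section 3 extracts several numerical invariants from their fusion. Section 4 constructs probe TQFTs whose symmetries can be computed completely. Section 5 counts the ways in which $\mathbb G$ acts on the probes and uses these counts to compare $\mathbb G'$ with $\mathbb G$. The idea of recognizing a finite structure by counting maps is due to Lovász [12]. Section 6 gives applications to gauge theories, and appendix A proves two cohomological lemmas.

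## 2 Dual Symmetries from 3d TQFTs

This section reviews known material in the form that we need.

### 2.1 3d TQFTs

**Anyon theories.** We describe a 3d TQFT with one vacuum by its *anyon theory* $\mathcal B$, a non-degenerate braided fusion category over $\mathbb C$. Invertible gravitational theories are ignored, just as Euler counterterms are ignored in [1]. A general 3d TQFT is a finite direct sum of anyon theories, one for each vacuum.

Let $\operatorname{rk}\mathcal B$ be the number of anyons, and let $\dim\mathcal B$ be the sum of their squared Frobenius–Perron dimensions. The abelian anyons form a group $\operatorname{Inv}\mathcal B$, on which self-braiding is a quadratic form $q$. All anyons are abelian exactly when $\operatorname{rk}\mathcal B=\dim\mathcal B$.

We use two standard facts [13]:

- A non-degenerate subcategory of $\mathcal B$ splits off as a tensor factor. The other factor is its centralizer.
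- A symmetric subcategory $\mathcal E$ satisfies $(\dim\mathcal E)^2\le\dim\mathcal B$.

**Invertible symmetries.** The invertible surfaces, lines and local operators of $\mathcal B$ form its Picard 3-group. Its classifying space $P(\mathcal B)$ has homotopy groups [14, 15]
$$\pi_1=\operatorname{Aut}\mathcal B,\qquad \pi_2=\operatorname{Inv}\mathcal B,\qquad \pi_3=\mathbb C^\times ,$$
where $\operatorname{Aut}$ denotes braided autoequivalences. There is a principal fibration
$$K(\mathbb C^\times,3)\longrightarrow P(\mathcal B)\longrightarrow \bar P(\mathcal B),\tag{2.1}$$
whose base classifies the 2-group of braided autoequivalences. The fiber acts by stacking SPT phases. The class of the fibration is the 't Hooft anomaly, and its restriction to $K(\operatorname{Inv}\mathcal B,2)$ is $q$.

### 2.2 3d TQFTs with 2-Group Symmetry

**Minimal TQFTs.** Let $X=B\mathbb G$, so that $\pi_1X=G$ and $\pi_2X=A$. For $H\le G$, let $X_H\to X$ be the corresponding covering. A minimal $\mathbb G$-symmetric 3d TQFT is a triple
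$$\mathsf T=(H,\mathcal B,f),\qquad f:X_H\to P(\mathcal B).$$
Its vacua form the set $G/H$, and $f$ is the action of the unbroken symmetry in one vacuum. Triples are taken up to equivalence of $\mathcal B$, homotopy of $f$, and change of the chosen vacuum. A general symmetric TQFT is a finite direct sum of minimal ones.

On $\pi_2$, the map $f$ induces a homomorphism $u:A\to\operatorname{Inv}\mathcal B$ with $q\circ u=1$. It specifies the anyons that generate the 1-form symmetry. We set
$$\ell(\mathsf T)=|u(A)| .$$
If $H=1$, then $X_H=K(A,2)$. Every $u$ with $q\circ u=1$ then occurs, and it determines $f$ because $H^3(K(A,2),\mathbb C^\times)=0$. In this case we write $(1,\mathcal B,u)$.

**Fusion of objects.** Fusion is stacking. Decomposing pairs of vacua into $G$-orbits gives
$$(H_1,\mathcal B_1,f_1)\otimes(H_2,\mathcal B_2,f_2)=\bigoplus_{g\in H_1\backslash G/H_2}\big(H_1\cap gH_2g^{-1},\ \mathcal B_1\boxtimes\mathcal B_2,\ f_1\boxtimes{}^gf_2\big),\tag{2.2}$$
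where both actions are restricted to the common unbroken symmetry.

We obtain a commutative semiring $\mathsf F(\mathbb G)$. It contains the semiring $\mathsf F(1)$ of *decoupled* TQFTs, those on which $\mathbb G$ acts trivially. The hypothesis of the theorem is an isomorphism of semirings
$$\Phi:\mathsf F(\mathbb G)\to\mathsf F(\mathbb G'),\qquad \Phi|_{\mathsf F(1)}=\mathrm{id}.\tag{2.3}$$
Any such isomorphism sends minimal TQFTs to minimal TQFTs.

If only Drinfeld centers are allowed as anyon theories, one obtains the objects of $\mathsf{3Rep}(\mathbb G)$. The proof below applies unchanged in that convention, since our probes are Drinfeld centers.

## 3 Invariants of the Fusion Rules

We do not assume that $\Phi$ preserves the anyon theory underlying a defect. This section shows that it nearly does.

### 3.1 Absorbing Defects

For a finite abelian group $D$, let $\mathcal Z(D)$ be untwisted $D$ gauge theory. Its anyons are the pairs $(x,\chi)\in D\times\widehat D$, and $q(x,\chi)=\chi(x)$. A surjection $\pi:A\to D$ defines the defect
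$$\mathsf R_D=(1,\mathcal Z(D),\pi).$$
The defect $\mathsf R_A$ plays the role of the regular representation.

**Lemma 1.** *(a) For every $\mathsf T$ there is a decoupled $\mathsf D$ with $\mathsf T\otimes\mathsf R_A=\mathsf D\otimes\mathsf R_A$.*

*(b) Let $\mathsf T=(G,\mathcal B,f)$ have one vacuum, and suppose that its 1-form action factors through $D$. Then $\mathsf T\otimes\mathsf R_D=\mathcal B''\otimes\mathsf R_D$ for a decoupled anyon theory $\mathcal B''$ with $\mathcal B''\boxtimes\mathcal Z(D)\cong\mathcal B\boxtimes\mathcal Z(D)$.*

**Proof.** In (b), write the 1-form action as $u:D\to\operatorname{Inv}\mathcal B$. Consider the anyons $(u(x),x,\chi)$ of $\mathcal B\boxtimes\mathcal Z(D)$. Since $q\circ u=1$, their quadratic form is $\chi(x)$. They therefore span a copy of $\mathcal Z(D)$, which splits off with some complement $\mathcal B''$.

The diagonal 1-form symmetry is generated by the anyons $(u(x),x,1)$, which lie in this copy. It thus acts trivially on $\mathcal B''$ and in the standard way on $\mathcal Z(D)$. The 0-form symmetry is fully broken, so this determines the defect and proves (b).

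For (a), apply the same argument with $D=A$ to each summand in (2.2). ∎

### 3.2 Numerical Invariants

Call two anyon theories $\mathcal B,\mathcal B'$ *stably equivalent* if $\mathcal B\boxtimes\mathcal Y\cong\mathcal B'\boxtimes\mathcal Y$ for some abelian anyon theory $\mathcal Y$.

**Proposition 2.** *Let $\Phi$ be as in (2.3).*

1. *On minimal defects, $\Phi$ preserves the number of vacua, $\dim\mathcal B$ and $\operatorname{rk}\mathcal B$. In particular $|G|=|G'|$.*
2. *On defects with one vacuum, $\Phi$ preserves the stable equivalence class of the anyon theory.*
3. *On defects with one vacuum, $\Phi$ preserves $\ell$.*

**Proof.** (1) Summing $1$, $\dim$ or $\operatorname{rk}$ over the vacua gives a semiring homomorphism $\nu$ that is positive on non-zero defects. Apply $\nu$ to the relation in Lemma 1(a) and to its image under $\Phi$. Cancelling $\nu(\mathsf R_A)$ and $\nu(\Phi\mathsf R_A)$ gives
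$$\nu(\mathsf T)=\nu(\mathsf D)=\nu(\Phi\mathsf T).$$
Finally, $|G|$ is the largest number of vacua of a minimal defect.

(2) By (1), the anyon theory $\mathcal Y$ of $\Phi\mathsf R_A$ has $\operatorname{rk}\mathcal Y=\dim\mathcal Y$, so it is abelian. Let $\mathcal B$ and $\mathcal B'$ underlie $\mathsf T$ and $\Phi\mathsf T$. Applying $\Phi$ to Lemma 1(b) with $D=A$ gives $\mathcal B'\boxtimes\mathcal Y\cong\mathcal B''\boxtimes\mathcal Y$. The same lemma says that $\mathcal B''$ is stably equivalent to $\mathcal B$.

(3) Consider all minimal defects $\mathsf S$ such that $\mathsf T\otimes\mathsf S=\mathsf D\otimes\mathsf S$ for some decoupled $\mathsf D$. Such a $\mathsf D$ has one vacuum, and
$$\ell(\mathsf T)\le\ell(\mathsf T\otimes\mathsf S)=\ell(\mathsf D\otimes\mathsf S)=\ell(\mathsf S).$$
The 1-form generators span a symmetric subcategory of the anyon theory $\mathcal B_{\mathsf S}$ of $\mathsf S$. Hence $\dim\mathcal B_{\mathsf S}\ge\ell(\mathsf T)^2$. By Lemma 1(b), the defect $\mathsf S=\mathsf R_{u(A)}$ attains this bound. So $\ell(\mathsf T)^2$ is the minimum of $\dim\mathcal B_{\mathsf S}$ over these defects, and $\Phi$ preserves this minimum by (1). ∎

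## 4 Probe TQFTs

Our probes are Dijkgraaf–Witten theories coupled to Fibonacci anyons. The Fibonacci matter makes the Wilson lines intrinsically recognizable, which rules out dualities exchanging them with other anyons. It also lets us choose which outer automorphisms of the gauge group are symmetries.

### 4.1 Symmetries of a Gauged Theory

Let $K$ be a finite group. We use three known correspondences, each of which includes equivalences and natural isomorphisms.

- Based maps $t:BK\to P(\mathcal B_0)$ correspond to faithfully graded braided $K$-crossed extensions of $\mathcal B_0$ [14, 15].
- Equivariantization identifies such extensions, for all $\mathcal B_0$, with anyon theories $\mathcal B$ containing $\mathsf{Rep}(K)$ [13].
- Braided autoequivalences of $\mathsf{Rep}(K)$ are self-equivalences of $BK$, by Tannaka duality.

Let $\mathcal M$ be the moduli space of pairs $(F,t)$, where $F\simeq BK$ and $t:F\to P(\mathcal B_0)$ for some $\mathcal B_0$. The correspondences identify the 2-truncation of $\mathcal M$ with the 2-groupoid of anyon theories equipped with a subcategory equivalent to $\mathsf{Rep}(K)$.

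Now suppose that $\mathcal B_0$ is the Drinfeld center of a fusion category $\mathcal C$. Then $P(\mathcal B_0)$ classifies autoequivalences of the 2-category $\mathsf{Mod}(\mathcal C)$. Taking homotopy fixed points over $F$ gives the modules over the $K$-graded extension of $\mathcal C$ defined by $t$ [16]. The center of this extension is $\mathcal B$ [17]. Gauging is therefore a map from the untruncated component of $(F,t)$ to $P(\mathcal B)$, and it is the identity on the scalars $\pi_3=\mathbb C^\times$. Comparing homotopy groups gives the following statement.

**Gauging principle.** *If $\mathcal B_0$ is a Drinfeld center and every autoequivalence of $\mathcal B$ preserves $\mathsf{Rep}(K)$, then the component of $(F,t)$ in $\mathcal M$ is equivalent to $P(\mathcal B)$.*

For pure untwisted gauge theory, the stabilizer of $\mathsf{Rep}(K)$ was computed in [18].

### 4.2 Choosing the Matter

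Let $N$ be a finite group, $K_1$ a normal subgroup, and $Q=N/K_1$. For $R\le Q$, let $N_R$ be its preimage in $N$. The next lemma adapts Frucht's idea of realizing a group as the automorphisms of a graph [19].

**Lemma 3.** *There is a finite perfect group $U$, acted on by $N$, with the following property. Put*
$$K=U\rtimes K_1,\qquad W_R=U\rtimes N_R .$$
*For each $R\le Q$ there is a finite faithful $W_R$-set $S_R$ such that the diagonal copy of $K$ in*
$$\Sigma_R=\operatorname{Sym}(S_R)\times\operatorname{Sym}(S_R)$$
*has trivial centralizer and has normalizer $W_R$.*

It is important that $K$ does not depend on $R$.

**Proof.** Write $N=\{g_1,\dots,g_n\}$ and let $V=N\times\{1,\dots,n\}$, with $N$ acting by left multiplication on the first factor. Let $\mathcal H_R$ be the family consisting of the following subsets of $V$:

- the sets $\{g\}\times\{1,\dots,j\}$, for all $g\in N$ and $1\le j\le n$;
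- the $N_R$-translates of $e_0=\{(g_i,j):j\le i\}$.

We claim that the permutations of $V$ preserving $\mathcal H_R$ are exactly the elements of $N_R$. This is clear for $n=1$. For $n>1$, the two kinds of subsets are distinguished by their sizes. Preserving the first kind forces the form $(g,j)\mapsto(\pi(g),j)$. The columns of $e_0$ have distinct heights, so sending $e_0$ to $he_0$ forces $\pi(g)=hg$. This proves the claim.

The Mathieu group $M_{11}$ is simple and has no outer automorphisms. It acts transitively on a set $\Delta$ of 11 points, with self-normalizing stabilizer. Set
$$U=(M_{11})^V,\qquad S_R=\bigsqcup_{e\in\mathcal H_R}\Delta^e .$$
The group $U$ acts faithfully on $S_R$. It has trivial centralizer in $W_R$, because $N$ acts faithfully on $V$. It follows that $W_R$ acts faithfully and that $U$ is the socle of $K$.

The $U$-orbits $\Delta^e$ have self-normalizing stabilizers, and their kernels $(M_{11})^{V\setminus e}$ are pairwise distinct. Thus $U$, and hence $K$, has trivial centralizer in $\Sigma_R$.

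The normalizer of $K$ normalizes the socle $U$, so it embeds in $\operatorname{Aut}U=U\rtimes\operatorname{Sym}(V)$. It permutes the kernels of the orbits and therefore preserves $\mathcal H_R$. Its image thus lies in $W_R$. Since it contains $W_R$, the two are equal. ∎

### 4.3 The Probes and Their Symmetries

Let $\mathsf{Fib}$ be the unitary Fibonacci theory, and set
$$\mathcal B_0=(\mathsf{Fib}\boxtimes\overline{\mathsf{Fib}})^{\boxtimes S_R}.$$
This is the Drinfeld center of $\mathsf{Fib}^{\boxtimes S_R}$. Its non-trivial anyons have dimensions $\varphi^j$ with $j\ge1$, where $\varphi$ is the golden ratio. In particular $\operatorname{Inv}\mathcal B_0=1$.

An autoequivalence of $\mathcal B_0$ permutes the anyons of dimension $\varphi$ and preserves their self-braiding. It is determined by its restrictions to the factors, and $\mathsf{Fib}$ has no non-trivial autoequivalences. Hence
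$$\bar P(\mathcal B_0)=B\Sigma_R .$$
The permutation action on the fusion category $\mathsf{Fib}^{\boxtimes S_R}$ gives a section $t_0$ of (2.1) over $BW_R$. (Permutation symmetries of arbitrary anyon theories are treated in [20].)

For $\alpha\in H^3(K,\mathbb C^\times)$, let $\mathcal B(R,\alpha)$ be the theory obtained by gauging $K$ with the action $t_0+\alpha$. For a $Q$-invariant subset $\mathcal A\subset H^3(K,\mathbb C^\times)$, define the homotopy quotient
$$\mathcal P_R=\operatorname{Map}\big(BK,K(\mathbb C^\times,3)\big)_{\mathcal A}\,/\!/\,R .\tag{4.1}$$
The subscript selects the components in $\mathcal A$, and $R$ acts on $BK$ through the extension $W_R$. A map $Y\to\mathcal P_R$ consists of a map $Y\to BR$ and a 3-cocycle on $Y\times_{BR}BW_R$ whose class on the fiber $BK$ lies in $\mathcal A$.

By construction, $\mathcal P_R\to\mathcal P_Q$ is a covering with fiber $Q/R$. Every component has $\pi_2=\operatorname{Hom}(K,\mathbb C^\times)$.

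**Proposition 4.** *The space $\mathcal P_R$ is equivalent to the disjoint union of the spaces $P(\mathcal B)$, where $\mathcal B$ runs over the inequivalent theories among the $\mathcal B(R,\alpha)$ with $\alpha\in\mathcal A$.*

**Proof.** We first show that the anyons of integer dimension in $\mathcal B(R,\alpha)$ are exactly the Wilson lines.

The object of the $K$-crossed extension underlying such an anyon is a multiple of the $K$-orbit of a simple object $y$. So $y$ has rational dimension, as does $y\otimes y^*\in\mathcal B_0$. Each $\varphi^j$ with $j\ge1$ has a positive coefficient of $\sqrt5$. Hence $y\otimes y^*$ contains only the unit, and $y$ is invertible.

If $y$ has degree $k\in K$, the crossed braiding gives
$$v\otimes y\cong y\otimes v\cong k(v)\otimes y\qquad(v\in\mathcal B_0).$$
Thus $k$ fixes every anyon of $\mathcal B_0$. Faithfulness gives $k=1$, so $y$ is the unit and the anyon lies in $\mathsf{Rep}(K)$.

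Every equivalence between these theories therefore preserves $\mathsf{Rep}(K)$. So the gauging principle applies, and distinct components of $\mathcal M$ give inequivalent theories.

It remains to describe these components. The composite $F\to P(\mathcal B_0)\to B\Sigma_R$ is a covering with fiber $\Sigma_R/K$. By Lemma 3, such coverings have moduli space $B(W_R/K)=BR$, with universal family $BW_R\to BR$. On this family, the section $t_0$ identifies lifts to $P(\mathcal B_0)$ with maps to $K(\mathbb C^\times,3)$. This gives (4.1). ∎

### 4.4 Stable Equivalence

Proposition 2 controls the anyon theory only up to stable equivalence, so we need families of probes that are closed under it.

For an abelian group $D$, call $\tau\in H^3(D,\mathbb C^\times)$ *primitive* if its pullback under addition $D\times D\to D$ is the sum of its pullbacks under the two projections. Let $T\subset H^3(K,\mathbb C^\times)$ be the group of classes pulled back from primitive classes on the abelianization of $K$. It is $Q$-invariant.

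**Lemma 5.** *Every theory stably equivalent to $\mathcal B(R,\alpha)$ is equivalent to $\mathcal B(R,\alpha+\tau)$ for some $\tau\in T$.*

**Proof.** Suppose that $\mathcal B'\boxtimes\mathcal Y\cong\mathcal B(R,\alpha)\boxtimes\mathcal Y$ with $\mathcal Y$ abelian, and put $t=t_0+\alpha$.

On the right, the anyons of integer dimension span $\mathsf{Rep}(K)\boxtimes\mathcal Y$, whose transparent anyons form $\mathsf{Rep}(K)$. On the left, the anyons of integer dimension include the factor $\mathcal Y$. The image of $\mathsf{Rep}(K)$ therefore centralizes that factor and lies in $\mathcal B'$. So $\mathcal B'$ is the gauging of some $t':BK\to P(\mathcal B_0')$, and $t'\boxtimes\mathcal Y\simeq t\boxtimes\mathcal Y$, with $K$ acting trivially on $\mathcal Y$.

Since $\operatorname{Inv}\mathcal B_0=1$, the factor $\mathcal Y$ accounts for all abelian anyons on both sides of $\mathcal B_0'\boxtimes\mathcal Y\cong\mathcal B_0\boxtimes\mathcal Y$. Taking centralizers identifies $\mathcal B_0'$ with $\mathcal B_0$, compatibly with the permutation action of $K$. By (2.1), $t'=t+\tau$ for some $\tau\in H^3(K,\mathbb C^\times)$.

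Stacking $\tau$ fixes $t\boxtimes\mathcal Y$ up to homotopy. By the homotopy exact sequence of (2.1), $\tau$ is obtained by evaluating the anomaly on a loop in
$$\operatorname{Map}\big(BK,\bar P(\mathcal B_0\boxtimes\mathcal Y)\big)=\operatorname{Map}(BK,B\Sigma_R)\times\operatorname{Map}\big(BK,\bar P(\mathcal Y)\big).$$
The fundamental group of the first factor is the centralizer of $K$, which is trivial. In the second factor, loops at the constant map are generated by elements of $\operatorname{Aut}\mathcal Y$ and by homomorphisms $h:K\to\operatorname{Inv}\mathcal Y$.

The former loops are constant on $BK$ and contribute zero. The latter contribute $h^*\theta$, where $\theta\in H^3(\operatorname{Inv}\mathcal Y,\mathbb C^\times)$ is the cohomology suspension of $q$. Cohomology suspensions are primitive, so $\tau\in T$. ∎

## 5 Reconstructing the Gauged Symmetry

We now prove the theorem. Fix $\Phi$ as in (2.3), and put $X'=B\mathbb G'$ and $m=|G|=|G'|$.

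### 5.1 A Probe Adapted to $\mathbb G$

By Lemma A.1, there is a finite extension $\Gamma\to G$ with perfect kernel $K_0$ such that $\omega$ pulls back to zero on $\Gamma$. Apply section 4 to
$$N=(\widehat A\rtimes\Gamma)\times\mathbb Z_{m^2},\qquad K_1=\widehat A\times K_0,\qquad Q=G\times\mathbb Z_{m^2}.$$
Since $U$ and $K_0$ are perfect, the abelianization of $K$ is $\widehat A$. The abelian anyons of every probe therefore form the group $A$.

Let $Y=X\times_{BG}B\Gamma$. Because $\omega$ vanishes on $\Gamma$, the fundamental class of $K(A,2)$ extends to a class $b\in H^2(Y,A)$. Let $c\in H^2(K_0,A)$ be the restriction of $b$ to $BK_0$, and let $a\in H^1(\widehat A\rtimes G,\widehat A)$ be the tautological class. Pairing $\widehat A$ with $A$ gives
$$a\cup b\in H^3\big(Y\times_{BG}B(\widehat A\rtimes G),\mathbb C^\times\big).\tag{5.1}$$
This is the usual coupling of a gauge field to its dual 1-form background, as in [21].

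Pull (5.1) back to $(X\times B\mathbb Z_{m^2})\times_{BQ}BW_Q$. On the fiber $BK$ it restricts to the $Q$-invariant class $\alpha_0=a\cup c$. We choose
$$\mathcal A=\alpha_0+T .$$
The pulled-back class then defines a map
$$X\times B\mathbb Z_{m^2}\longrightarrow\mathcal P_Q .\tag{5.2}$$
It induces the identity map to $Q$ on $\pi_1$, and the identity of $A$ on $\pi_2$.

### 5.2 Counting Defects

Let $n_X(R)$ be the number of $\mathbb G$-symmetric TQFTs with one vacuum and with $\ell=|A|$ whose anyon theory is $\mathcal B(R,\alpha)$ for some $\alpha\in\mathcal A$. Define $n_{X'}(R)$ for $\mathbb G'$ using the same probes and the same integer $|A|$. These numbers are finite.

By Lemma 5, each family of probes is closed under stable equivalence. Proposition 2 therefore gives
$$n_X(R)=n_{X'}(R)\qquad\text{for all }R\le Q.\tag{5.3}$$

By Proposition 4, $n_X(R)$ counts the homotopy classes of maps $X\to\mathcal P_R$ that are surjective on $\pi_2$. We sort these maps by their projection $f:X\to\mathcal P_Q$.

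Let $\psi_f:G\to Q$ be the homomorphism induced by $f$. Let $C_f\le Q$ be the image of $\pi_1(\operatorname{Map}(X,\mathcal P_Q),f)$ under evaluation at the base point. It commutes with $\psi_f(G)$.

The lifts of $f$ to the covering $\mathcal P_R$ are the fixed points of $\psi_f(G)$ on $Q/R$. Two lifts are homotopic exactly when they lie in the same $C_f$-orbit. Burnside's orbit-counting lemma gives
$$n_X(R)=\sum_{[f]}\frac1{|C_f|}\sum_{z\in C_f}\big|(Q/R)^{\langle\psi_f(G),z\rangle}\big|=\sum_{[H]}w_X(H)\,\big|(Q/R)^H\big| .\tag{5.4}$$
Here $[f]$ runs over classes that are surjective on $\pi_2$, and $[H]$ runs over conjugacy classes of subgroups of $Q$. The weight $w_X(H)$ is the sum of $1/|C_f|$ over the pairs $([f],z)$ for which $\langle\psi_f(G),z\rangle$ is conjugate to $H$.

The matrix $|(Q/R)^H|$ is the table of marks of $Q$. It is triangular with non-zero diagonal entries. Hence (5.3) implies $w_X=w_{X'}$.

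The map (5.2) supplies a pair $(f,z)$ in which $\psi_f(G)=G$ and $z$ generates $\mathbb Z_{m^2}$. So $w_X(Q)>0$, and therefore $w_{X'}(Q)>0$. We conclude that there are a map $f':X'\to\mathcal P_Q$ and an element $z\in Q$ with two properties:

1. The induced homomorphism $u:A'\to A$ is surjective.
2. The image of the induced homomorphism $\psi:G'\to Q$ commutes with $z$, and together they generate $Q$.

### 5.3 The 0-Form and 1-Form Groups

Write $z=(z_0,k)\in G\times\mathbb Z_{m^2}$. Since $|G'|=m$, the second component of $\psi$ takes values in $m\mathbb Z_{m^2}$. By property 2, $k$ is a unit modulo $m$.

Given $g\in G$, write $(g,0)=\psi(g')z^j$. The second component shows that $m$ divides $j$, so $z_0^j=1$. Thus the first component of $\psi$ is a surjection $G'\to G$. The two groups have the same order, so it is an isomorphism, and we use it to identify $G'$ with $G$.

The homomorphism $u$ is induced by a map of spaces, so it is $G$-equivariant. It is surjective, so $|A'|\ge|A|$. Exchanging the roles of $\mathbb G$ and $\mathbb G'$ gives the opposite inequality. Hence $u$ is an isomorphism of $G$-modules.

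### 5.4 The Postnikov Class

Let $Y'=X'\times_{BG}B\Gamma$. The fiber of $Y'\to BG$ is
$$Z=BK_0\times K(A',2).$$
It satisfies $H_1(Z)=0$ and
$$H^2(Z,A)=\operatorname{Hom}(H_2Z,A)=H^2(K_0,A)\oplus\operatorname{Hom}(A',A).$$

Restrict the 3-cocycle defining $f'$ along the inclusion $N\subset W_Q$. This gives a class
$$\Omega\in H^3\big(Y'\times_{BG}B(\widehat A\rtimes G),\mathbb C^\times\big).$$
Restricting $\Omega$ to $B\widehat A\times Z$ and evaluating on $H_1(B\widehat A)\otimes H_2(Z)$ defines an element $\lambda(\Omega)\in H^2(Z,A)$.

On $B\widehat A\times BK_0$ we have $\Omega=a\cup c+\tau$, with $\tau$ primitive on $\widehat A$. The evaluation on $H_1(B\widehat A)\otimes A'$ is the map induced by $f'$ on $\pi_2$. Hence
$$\lambda(\Omega)=(c,u).$$

Let $\delta:H^2(Z,A)^G\to H^3(G,A)$ be the transgression of $Y'\to BG$. It vanishes on classes that extend to $Y'$. Naturality under the projections to $B\Gamma$ and $X'$ gives
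$$\delta(c,u)=\delta_\Gamma(c)+u_*\omega',$$
where $\delta_\Gamma$ is the transgression of $B\Gamma\to BG$. The same formula holds for $Y$, where $(c,\mathrm{id})$ extends to $b$. Thus $\delta_\Gamma(c)=-\omega$, and
$$\delta\lambda(\Omega)=u_*\omega'-\omega .$$

By Lemma A.2, the class $2\lambda(\Omega)$ extends to $Y'$. Therefore $2(u_*\omega'-\omega)=0$.

If the Sylow 2-subgroup of $A$ is cyclic or $\mathbb Z_2\times\mathbb Z_2$, the same lemma shows that $\lambda(\Omega)$ itself extends, so $u_*\omega'=\omega$. If $|G|$ is odd, then $H^3(G,A)$ has no 2-torsion and the same conclusion holds. This proves the theorem. ∎

## 6 Gauge Theory Applications

The statements in this section concern the universal sector $\mathcal C_3^{\mathbb G}$ of each theory, in dimension $d\ge4$.

**Example 1: Finite gauge theories.** Non-isomorphic finite gauge groups always give different 3d fusion rules. This includes the two groups of appendix B, for which both the lines and the surfaces fuse identically.

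**Example 2: $PO(4N)$ and $PO(4N+2)$ gauge theories.** These arise by gauging split 2-groups with $G=\mathbb Z_2$. The 1-form groups are $\mathbb Z_2\times\mathbb Z_2$ and $\mathbb Z_4$, respectively. It was observed in [1] that the surfaces have the same fusion rules in both cases, and that the lines on them compose and fuse in the same way. The theorem says that the 3d fusion rules differ, and here we can exhibit the difference.

Call a minimal defect $\mathsf S$ *absorbing* if every product $\mathsf T\otimes\mathsf S$ is a decoupled multiple of $\mathsf S$. For $A=\mathbb Z_2\times\mathbb Z_2$, the defect $\mathsf S=\mathsf R_A$ is absorbing. When it is fused with itself, the complement $\mathcal B''$ in the proof of Lemma 1 is $\mathcal Z(A)$ for both summands. Hence
$$\mathsf S\otimes\mathsf S=2\,\mathcal Z(\mathbb Z_2\times\mathbb Z_2)\otimes\mathsf S.\tag{6.1}$$

For $A=\mathbb Z_4$, no absorbing defect satisfies (6.1). Absorbing $\mathsf R_A$ forces $\mathbb Z_4$ to act faithfully on $\mathsf S$, while (6.1) forces the abelian anyons of $\mathsf S$ to form $\mathbb Z_2^4$.

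**Example 3: Simple gauge algebras.** Every subgroup of the center of a compact simple simply connected Lie group is cyclic or $\mathbb Z_2\times\mathbb Z_2$. A finite 2-group with such a 1-form symmetry, split or not, is therefore determined by its 3d fusion rules. This includes the 2-group whose gauging gives the $PSO(8)\rtimes S_3$ theory.

## 7 Conclusions and Future Directions

Three is the lowest dimension in which the fusion rules of dual defects determine every finite gauge group. The reason is the supply of TQFTs. A 2d TQFT is specified by its number of vacua, whereas 3d TQFTs are varied enough to probe any finite symmetry. The fusion rules record how many ways the symmetry acts on each family of probes.

We have not removed the order-two ambiguity in the Postnikov class for a general 1-form group of even order, and we do not claim that it can be removed. We have also used the TQFT-valued coefficients in an essential way, so the theorem does not cover semiring isomorphisms that permute the decoupled TQFTs. Our probes are very large, and it would be useful to find small ones for given pairs of groups. It is also natural to ask which layer of $\mathcal C^{\mathcal S}_{d-1}$ is needed to recover a higher group beyond a 2-group.

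## A Cohomological Matters

The first lemma refines the classical realization of degree-three classes by non-abelian kernels [22].

**Lemma A.1.** *For every $\omega\in H^3(G,A)$ there is a surjection of finite groups $\Gamma\to G$, with perfect kernel, under which $\omega$ pulls back to zero.*

**Proof.** Embed $A$ in a coinduced module $I=\mathbb Z_k[G]^r$ with $k\ge2$. Since $H^3(G,I)=0$, we have $\omega=\partial\gamma$ for some $\gamma\in H^2(G,I/A)$, where $\partial$ is the connecting map.

Choose a prime $p>3$ with $p\equiv1\pmod k$. The group $\widetilde K=SL_k(\mathbb F_p)^{r|G|}$ is perfect. Let $G$ permute its factors, so that its center is the module $I$. Then $\widetilde K\rtimes G$ is an extension of $\bar\Gamma=(\widetilde K/I)\rtimes G$ by $I$. Let $\kappa\in H^2(\bar\Gamma,I/A)$ be the reduction of its extension class, so that $\partial\kappa=0$.

Let $\Gamma$ be the extension of $\bar\Gamma$ by $I/A$ with class $\gamma+\kappa$. The kernel of $\Gamma\to G$ is $\widetilde K/A$, which is perfect. The class $\gamma+\kappa$ pulls back to zero on $\Gamma$, and hence so does $\omega=\partial(\gamma+\kappa)$. ∎

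For the second lemma, let $Y\to BG$ be a fibration with connected fiber $Z$ and $H_1(Z)=0$. Put $E=Y\times_{BG}B(\widehat A\rtimes G)$, and define $\lambda:H^3(E,\mathbb C^\times)\to H^2(Z,A)$ as in section 5.4. Then $\lambda(a\cup b)=b|_Z$ for $b\in H^2(Y,A)$. Moreover, $\lambda$ vanishes on classes pulled back from $Y$ or from $B(\widehat A\rtimes G)$.

**Lemma A.2.** *Suppose that $\Omega\in H^3(E,\mathbb C^\times)$ restricts to a primitive class $\tau$ on $B\widehat A$. Then $2\lambda(\Omega)$ extends to $Y$. If the Sylow 2-subgroup of $A$ is cyclic or $\mathbb Z_2\times\mathbb Z_2$, then $\lambda(\Omega)$ extends to $Y$.*

**Proof of the first statement.** Inversion on $\widehat A$ defines an involution $\sigma$ of $E$, with $\lambda(\sigma^*\Omega)=-\lambda(\Omega)$. It suffices to show that $\Omega-\sigma^*\Omega$ has the form $a\cup b$. Subtracting a class pulled back from $Y$, we may assume that $\Omega$ vanishes on the section $Y\subset E$.

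We use the standard filtration of the homology of an abelian group by derived exterior powers [23]. Choose a simplicial resolution $J_\bullet\to\widehat A$ by free $\mathbb ZG$-modules. The reduced bar complex of a free abelian group $J$ has homology $\Lambda^iJ$ in each degree $i\ge1$.

Apply the canonical truncation to degrees $\ge i$ to the bar complex of each $J_n$, and take the total complex. This gives complexes
$$C^{(1)}\supset C^{(2)}\supset C^{(3)}\supset\cdots,$$
all stable under $G$ and $\sigma$. The complex $C^{(1)}$ models the reduced chains of $B\widehat A$. The quotient $C^{(i)}/C^{(i+1)}$ is quasi-isomorphic to $\Lambda^iJ_\bullet[i]$, on which $\sigma$ acts by $(-1)^i$.

Write $h(C)=H^3(Y,\operatorname{Hom}(C,\mathbb C^\times))$ for hypercohomology, so that $\Omega\in h(C^{(1)})$. The lowest homology of $C^{(3)}$ is $\Lambda^3\widehat A$ in degree three, and it maps to $H_3(B\widehat A)$ by the Pontryagin product. The image of $\Omega$ in $h(C^{(3)})$ is therefore the evaluation of $\tau$ on triple products. This is zero because $\tau$ is primitive.

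So $\Omega$ comes from $h(C^{(1)}/C^{(3)})$. Since $\sigma$ acts trivially on $h(C^{(2)}/C^{(3)})$, the class $\Omega-\sigma^*\Omega$ comes from
$$h(C^{(1)}/C^{(2)})=h(\widehat A[1])=H^2(Y,A).$$
It thus has the form $a\cup b$. ∎

**Proof of the second statement.** The odd part of $\lambda(\Omega)$ extends by the first statement. Restricting to the Sylow 2-subgroup of $\widehat A$, we may assume that $\widehat A$ is $\mathbb Z_2\times\mathbb Z_2$, or $\mathbb Z_n$ with $n=2^k\ge2$. We first extend $\tau$ to $\widehat A\rtimes G$.

- Let $\widehat A=\mathbb Z_n$. The group $H^3(\mathbb Z_n,\mathbb C^\times)=H^4(\mathbb Z_n,\mathbb Z)$ is generated by $x^2$, where $x$ generates $H^2(\mathbb Z_n,\mathbb Z)$. The primitive classes are $0$ and $\frac n2x^2$. Consider the permutation representation of $\widehat A\rtimes G$ on $\widehat A$. Its characteristic class $c_1^2-2c_2$ restricts to $\sum_{j=0}^{n-1}j^2x^2=\frac n2x^2$, as required.
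- Let $\widehat A=\mathbb Z_2\times\mathbb Z_2$. A primitive class is determined by its restrictions to the two factors. So $\tau=(-1)^{\chi^3}$ for a unique $\chi\in\operatorname{Hom}(\widehat A,\mathbb Z_2)$. Since $\tau$ is $G$-invariant, so is $\chi$. Hence $\chi$ extends to $\widehat A\rtimes G$, and so does $\tau$.

Subtracting this extension does not change $\lambda(\Omega)$, so we may assume $\tau=0$. In the Serre spectral sequence of $B\widehat A\to E\to Y$, the next term of $\Omega$ is a class
$$\epsilon\in H^1\big(Y,H^2(\widehat A,\mathbb C^\times)\big).$$
For cyclic $\widehat A$ this group is zero.

For $\widehat A=\mathbb Z_2\times\mathbb Z_2$ it is $H^1(Y,\mathbb Z_2)$. Let $s\in H^2(\widehat A\rtimes G,\mathbb Z_2)$ be pulled back from the binary octahedral extension of $\widehat A\rtimes\operatorname{Aut}\widehat A=S_4$. On $\widehat A$ it restricts to the quaternion extension, whose image generates $H^2(\widehat A,\mathbb C^\times)$. So $(-1)^{\epsilon\cup s}$ has leading term $\epsilon$. Subtracting it does not change $\lambda(\Omega)$, because $\epsilon|_Z=0$.

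What remains has Serre filtration at least two. It equals $a\cup b$ plus a class pulled back from $Y$, and therefore $\lambda(\Omega)=b|_Z$. ∎

## B Example: Two Groups with the Same Line and Surface Fusion Rules

This example is in the spirit of [10, 11]. It includes the SPT twists of the surfaces and can be checked by hand.

Let $G_7=\mathbb Z_7\rtimes\mathbb Z_9$, where the generator $x$ of $\mathbb Z_9$ acts by multiplication by 2. Let $G_{13}=\mathbb Z_{13}\rtimes\mathbb Z_9$, where the generator $y$ acts by multiplication by 3. The elements $x^3$ and $y^3$ are central. Define two groups of order 2457 by
$$G_\pm=(G_7\times G_{13})/\langle x^3y^{\mp3}\rangle=(\mathbb Z_7\times\mathbb Z_{13})\rtimes\Pi_\pm ,$$
where $\Pi_\pm=\langle x,y\rangle$ is abelian of order 27.

**The groups are not isomorphic.** The commutator subgroup is $\mathbb Z_7\times\mathbb Z_{13}$, with quotient $\Pi_\pm$. The elements $x,y\in\Pi_\pm$ are characterized by their actions on the commutator subgroup, up to multiplication by powers of $x^3$. Their cubes are therefore canonical. The relation $x^3=y^{\pm3}\ne1$ distinguishes the two groups.

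**Fusion of lines.** The irreducible representations of $G_\pm$ are the products $V_1\boxtimes V_2$ of irreducible representations on which $x^3$ and $y^{\pm3}$ act by the same scalar. The map $V_1\boxtimes V_2\mapsto V_1\boxtimes V_2^*$ identifies the two sets of fusion rules.

**Fusion of surfaces.** Write $\Pi=\Pi_\pm$. Every subgroup of $G_\pm$ is conjugate to a unique subgroup of the form
$$\Big(\prod_{p\in\{7,13\}\setminus I}\mathbb Z_p\Big)\rtimes\Pi_1,\qquad I\subset\{7,13\},\quad\Pi_1\le\Pi .$$
The normal factor is cyclic of order prime to 3, so the 2d SPT phases of this subgroup are those of $\Pi_1$. Minimal surfaces are thus labeled by triples $(I,\Pi_1,\alpha_1)$ with $\alpha_1\in H^2(\Pi_1,U(1))$.

To decompose pairs of vacua, first divide by $\mathbb Z_7\times\mathbb Z_{13}$ and then by $\Pi$. This gives
$$(I,\Pi_1,\alpha_1)\otimes(J,\Pi_2,\alpha_2)=\bigoplus_{O}\big(I\cup J,\ \Pi_O,\ \alpha_1|_{\Pi_O}+\alpha_2|_{\Pi_O}\big).$$
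Here $O$ runs over the $\Pi$-orbits in $\big(\prod_{p\in I\cap J}\mathbb Z_p\big)\times\Pi/\Pi_1\times\Pi/\Pi_2$, and $\Pi_O$ is the stabilizer.

As a $\Pi$-set, $\mathbb Z_p$ consists of one fixed point and $(p-1)/3$ orbits whose stabilizer is the kernel of the action. The fusion rules therefore depend only on $\Pi$ and on the two kernels. The isomorphism $\Pi_+\to\Pi_-$ given by $x\mapsto x$ and $y\mapsto y^{-1}$ preserves both kernels. So the surfaces of $G_+$ and $G_-$ have the same fusion rules.
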